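# Snaking branches and exponentially many isolas in forced cyclic structures modelled by weakly coupled Duffing oscillators

Claude

*Autonomous unpublished manuscript*

## Abstract

Assemblies of identical sectors, such as bladed disks, are often idealized as rings of forced Duffing oscillators. Computations for six sectors have revealed localized responses on branches that resemble a snaking pattern but are partly disconnected. Here the problem is treated analytically for any number $N$ of sectors. Explicit inequalities, which hold at previously simulated parameter values, guarantee $2^N$ coexisting stable responses of the single-harmonic model. For light damping and weak coupling, we then prove, without harmonic truncation, that all single-plateau patterns lie on snaking branches attached to the homogeneous response. By contrast, all but an exponentially small fraction of the $2^N$ stable patterns lie on separate isolas, and there are at least $2.76^N$ isolas for large $N$. Stable patterns occur on isolas if and only if $N\ge5$, and they are classified completely for $N=6$. The admissible coupling does not depend on $N$.

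## 1. Introduction

Vibration confined to a few sectors of a rotor raises local stresses and shortens fatigue life. In linear structures it is attributed to mistuning [1]. Slender, lightly damped components can also localize vibration through nonlinearity, even when their sectors are identical. This has been studied in oscillator arrays [2] and observed in experiments on a cyclic chain [3].

Papangelo, Fontanela, Grolet, Ciavarella and Hoffmann [4] applied single-harmonic balance and numerical continuation to six uniformly forced Duffing oscillators. They found stable localized states, related them to the bistability of one oscillator, and reported a snaking-like diagram containing superposed isolas. Their study leaves open how many states there are, which of them are connected to the homogeneous response, and what happens in larger rings.

The persistence of uncoupled states under weak coupling, uniformly in the size of the network, goes back to MacKay and Sepulchre [5]. Such states were coded and counted for the Nagumo lattice in [6], and criteria for breathers in driven lattices are given in [7]. Results on how the branches connect mostly concern one real unknown per site. Bramburger and Sandstede [8] proved snaking on the infinite chain. Tian, Bramburger and Sandstede [9] proved it on a ring of fixed size, leaving the ends of the nearest-neighbour snake unresolved. Bramburger [10] showed that multi-pulses lie on isolas when all plateaus and gaps are long, the required length depending on the number of pulses. For self-excited oscillators, Bergland, Bramburger and Sandstede [11] proved snaking under dissipative coupling and derived isolas formally under conservative coupling. Driven optical lattices have been treated by a one-active-site approximation [12].

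In this paper we address the forced ring with elastic coupling. Section 3 establishes $2^N$ stable states at finite coupling. Section 4 derives a rule that selects which oscillators can pass through a fold. Section 5 uses the rule to connect the snakes to the homogeneous response, to count isolas without any assumption of long plateaus, and to classify the stable patterns of the six-sector ring.

## 2. A lumped model for the forced cyclic structure

The non-dimensional model of [4] is

$$\ddot u_n+2\xi\dot u_n+u_n+u_n^3-\alpha(\Delta u)_n=2G\cos\omega\tau,\qquad(\Delta u)_n=u_{n+1}+u_{n-1}-2u_n, \tag{1}$$

with $n\in\mathbb Z_N$, $N\ge2$ and $\xi,\alpha,G>0$. For $N=2$ the neighbour is counted twice. Responses with the period of the force solve

$$\Phi(u_n,\omega)=\alpha(\Delta u)_n, \tag{2}$$

where $\Phi(\cdot,\omega):X\to Y$ takes one of two forms.

- In the **exact formulation**, $X$ and $Y$ are the $C^2$ and $C^0$ functions of period $2\pi$ in $\theta=\omega\tau$, and $\Phi=\omega^2u''+2\xi\omega u'+u+u^3-2G\cos\theta$. Stability refers to Floquet multipliers.
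- In the **single-harmonic formulation**, $u=Ue^{i\theta}+\text{c.c.}$, $X=Y=\mathbb C\cong\mathbb R^2$, and $\Phi=(1-\omega^2+2i\xi\omega+3|U|^2)U-G$. Stability refers to the slow flow $2i\omega\dot U_n+\Phi(U_n,\omega)=\alpha(\Delta U)_n$.

An *isola* is a compact connected component of the set of all solutions $(u,\omega)$ of Eq. (2) that contains no homogeneous solution. No symmetry is imposed, so an isola includes all its secondary branches. The *principal component* is the one containing the homogeneous resonance curve.

## 3. Finite coupling regime: multistability

Put $g=(3G^2)^{1/3}$ and $U_n=(G/3)^{1/3}z_n$. The single-harmonic equations become

$$(|z_n|^2-D+i\varepsilon)z_n=1+k(z_{n+1}+z_{n-1}), \tag{3}$$

with $D=(\omega^2-1-2\alpha)/g$, $k=\alpha/g$ and $\varepsilon=2\xi\omega/g$.

**Theorem 1.** *Assume $k\le1/4$, $D\ge6$ and $\varepsilon^2(D+1)\le9/16$. For every $N$ and every $S\subset\mathbb Z_N$, Eq. (3) has a solution with $D<|z_n|^2<D+1$ on $S$ and $|z_n|<0.4$ off $S$. Every eigenvalue of the slow flow at this solution has real part $-\xi$.*

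The ratio $\alpha/\xi$ may be arbitrarily large. For the values $\xi=0.005$, $\alpha=0.01$, $G=6.3\times10^{-3}$ of [4], one has $g\approx0.0492$ and $k\approx0.203$, and the hypotheses hold for $1.15\le\omega\le1.19$.

*Proof of existence.* Let $R=\sqrt{D+1}$ and let $\vartheta_*$ be the acute angle with $\cos\vartheta_*=0.28$, $\sin\vartheta_*=0.96$. On $S$ write $z_n=r_ne^{-i\vartheta_n}$. Let $\Omega$ be the open set defined by the stated amplitude bounds and by $\vartheta_*-\pi/2<\vartheta_n<\vartheta_*$ on $S$. A solution in $\overline\Omega$ satisfies, for $n\in S$,

$$(r_n^2-D+i\varepsilon)r_n=b_n+k\sum_{m=n\pm1,\ m\in S}r_me^{i(\vartheta_n-\vartheta_m)},\qquad|b_n-e^{i\vartheta_n}|\le0.2. \tag{4}$$

Here $\operatorname{Re}b_n\ge0.08$ and $|\vartheta_n-\vartheta_m|\le\pi/2$. Each part of $\partial\Omega$ leads to a contradiction:

- $r_n^2=D$ violates the real part of (4);
- $r_n=R$ gives $R\le1+R/2$ in (3);
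- $\vartheta_n=\vartheta_*$ gives $\varepsilon r_n\ge0.76$, whereas $\varepsilon R\le0.75$;
- $\vartheta_n=\vartheta_*-\pi/2$ gives $\varepsilon r_n\le-0.08$;
- $|z_n|=0.4$ off $S$ gives $0.4(D-0.16)\le1+R/2$, which fails for $D\ge6$.

The Brouwer degree on $\Omega$ is therefore unchanged as $k$ and $\varepsilon$ decrease to zero. In that limit each $z_n$ is a real root of $z^3-Dz=1$, and $\Omega$ contains exactly one solution, which is nondegenerate. Hence the degree is nonzero.

*Proof of stability.* We count sign changes of a Hermitian pencil, as in Krein signature theory [13]. Let $J$ be the adjacency matrix of the ring, $P=\operatorname{diag}(2|z_n|^2-D)-kJ$ and $Q=\operatorname{diag}(z_n^2)$. The linearized flow is

$$\dot W=-\xi W+\frac{ig}{2\omega}(PW+Q\overline W).$$

Its eigenvalues are $-\xi+ig\nu/(2\omega)$, where $\nu$ makes

$$\mathcal M(\nu)=\begin{pmatrix}P-\nu&Q\\ \overline Q&P+\nu\end{pmatrix}$$

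singular. We show that all $2N$ such values are real. Put $s=|S|$.

The matrix $\mathcal M(0)$ has the inertia of the real form $\operatorname{Re}\langle PW+Q\overline W,W\rangle$. For $W$ supported on $S$, write $W_n=e^{-i\vartheta_n}w_n$ and $w=a+ia'$. The form equals

$$\sum_{n\in S}\big[(r_n^2-D)|w_n|^2+2r_n^2a_n^2\big]-2k\sum_{\text{edges }nm\text{ in }S}\operatorname{Re}\big(e^{i(\vartheta_n-\vartheta_m)}\overline w_nw_m\big).$$

Substitute $r_n^2-D$ from (4). The cosine terms of each edge combine into

$$k\,r_nr_m\cos(\vartheta_n-\vartheta_m)\,|w_n/r_n-w_m/r_m|^2\ge0.$$

The sine terms total at most $4k\|a\|_2\|a'\|_2$ in modulus. The form is thus at least

$$2D\|a\|_2^2+(0.08/R)\|a'\|_2^2-\|a\|_2\|a'\|_2,$$

which is positive definite because $0.64D>R$. So $\mathcal M(0)$ has at least $2s$ positive eigenvalues.

At $\nu=D-1$, consider vectors whose two components at each $n\in S$ are proportional to $(2e^{-i\vartheta_n},-e^{i\vartheta_n})$. They form a subspace of dimension $2N-s$. The on-site Rayleigh quotient is $(6r_n^2-8D+3)/5\le-0.6$ on $S$, and at most $3|z_n|^2-1\le-0.52$ off $S$. The coupling has norm at most $0.5$. So $\mathcal M(D-1)$ has at least $2N-s$ negative eigenvalues.

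For large $\nu$, exactly $N$ eigenvalues are positive. Consequently at least $s$ ordered eigenvalues of $\mathcal M(\nu)$ vanish in $(0,D-1)$, and at least $N-s$ vanish in $(D-1,\infty)$. The kernels at positive $\nu$ have total dimension at least $N$. Exchanging and conjugating the two components gives the same at negative $\nu$, which accounts for the whole spectrum. ∎

## 4. Weak coupling regime: local analysis

From here on, all results hold in both formulations. The force level is measured by $F$, where $F^2=3G^2/(8\xi^3)$.

### 4.1 The single oscillator

An S-shaped response curve $\Gamma$ has low, middle and high branches L, M, H. Branches L and M meet at the left fold $\omega_-$, and M and H meet at the right fold $\omega_+$.

At either fold, let $p$ be the degenerate state and $q$ the other state of $\Gamma$ at that frequency. Put $\mu=\omega-\omega_-$ at the left fold and $\mu=\omega_+-\omega$ at the right one. Let $A=D_u\Phi(p)$ have kernel spanned by $\phi$ and range $\ker\psi$. We normalize

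$$\psi(\partial_\mu\Phi)=-1,\qquad\psi(D_u^2\Phi[\phi,\phi])=2,$$

with $\phi$ pointing away from M, and define

$$c=\psi(p-q),\qquad d=\psi(\phi).$$

Subscripts $\pm$ identify the fold when needed.

**Lemma 1.** *Fix $F^2>8/(3\sqrt3)$. For small $\xi$, the equation $\Phi=0$ has such a curve $\Gamma$, with two nondegenerate folds and with $D_u\Phi$ invertible elsewhere. Branches L and H are stable and M is a saddle. Moreover $c_\pm>0$ and $d_+>0$. If $F^2\ne2$, then $d_-$ has the sign of $2-F^2$.*

The S-shape and its threshold are classical. The signs are what we need.

*Proof.* Set $\omega^2=1+2\xi\delta$ and $u=(2\xi/3)^{1/2}v$. Let $\Pi$ project onto the first harmonic, and put $T=\Pi+2\xi(1-\Pi)$. Then $T\Phi$ is a positive multiple of

$$\Psi=v''+v+T(\delta v''+\omega v'+v^3/3-2F\cos\theta),$$

which is smooth through $\xi=0$. The single-harmonic case is $\Pi\Psi$ restricted to first harmonics. At $\xi=0$ the zeros are $v=ze^{i\theta}+\text{c.c.}$ with

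$$f(z,\delta):=(|z|^2-\delta+i)z-F=0.$$

There $D_v\Psi$ is block triangular, with diagonal blocks $D_zf$ and the invertible restriction of $\partial_\theta^2+1$ to the other harmonics. Regular arcs, nondegenerate folds and strict signs persist under perturbation. It therefore suffices to compute the signs for $f$.

The zeros of $f$ are parametrized by $t\in\mathbb R$:

$$z=\frac F{i-t},\qquad\rho=|z|^2=\frac{F^2}{1+t^2},\qquad\delta=t+\rho,\qquad F\operatorname{Re}z=\rho(\rho-\delta).$$

Folds occur where $2\rho t=1+t^2$, that is, $F^2=(1+t^2)^2/(2t)$. This has two simple roots $0<t_+<1/\sqrt3<t_-$, giving the right and left folds.

Put $\psi_0=2F\operatorname{Re}(\cdot)$. Differentiating the identity $|f+F|^2=\rho((\rho-\delta)^2+1)$ at a fold gives

$$\psi_0D_zf=0,\qquad\psi_0(f_\delta)=2\rho t>0,\qquad\psi_0(D_z^2f[\phi,\phi])=\frac{1-3t^2}{t}\,(2\operatorname{Re}\overline p\phi)^2\ne0.$$

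Thus $\psi$ is a positive multiple of $\psi_0$ at the right fold and a negative multiple at the left fold.

The cubic $\rho((\rho-\delta)^2+1)=F^2$ has roots $\rho,\rho,\rho'=|q|^2$, so $2\rho+\rho'=2\delta$. Therefore

$$\psi_0(p-q)=2(\rho-\rho')(\rho+\rho'-\delta)=2t(\rho-\rho'),$$

and $c_\pm>0$.

The vector $\phi$ is a positive multiple of $dz/d\rho$ at the right fold and a negative multiple at the left one. In both cases $d$ has the sign of $\psi_0(dz/d\rho)=2(2\rho-\delta)=(1-t^2)/t$. Now $t_+<1$ always, while $t_-<1$ exactly when $F^2<2$.

Finally, the averaged flow has negative trace, and its determinant has the sign of $1+t^2-2\rho t$. This settles stability in the single-harmonic case. In the exact case, averaging settles it at one point of each branch. The two multipliers are close to $1$ with product $e^{-4\pi\xi/\omega}<1$, so one can reach the unit circle only at $+1$, that is, at a fold. ∎

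### 4.2 Solution approach

Fix $F$ and $\xi$ as in Lemma 1. We choose a small $r$, then a small $\eta$, and finally $\alpha_0\le\eta^2$ sufficiently small, and assume $0<\alpha<\alpha_0$. We use the maximum norm over sites, in which $\|\Delta\|\le4$. **None of these choices depends on $N$.** Constants $C$ and those in $O(\cdot)$ depend only on the single oscillator.

Let $\Sigma$ be the set of solutions of (2) with $\omega\in I=[\omega_--\eta,\omega_++\eta]$ and every $(u_n,\omega)$ within distance $r$ of $\Gamma$. This set is compact. Since $\Gamma$ is a regular zero set and $\Phi(u_n,\omega)=O(\alpha)$, each $(u_n,\omega)$ is actually within $O(\alpha)$ of $\Gamma$. So $\Sigma$ is also open among all solutions with $\omega\in I$.

Over the core interval $[\omega_-+\eta,\omega_+-\eta]$, the implicit function theorem shows, as in [5], that $\Sigma$ consists of $3^N$ nondegenerate branches. There is one for each word in $\{\mathrm L,\mathrm M,\mathrm H\}^N$. The monodromy matrix, or the slow-flow Jacobian, is a uniformly small perturbation of a hyperbolic block-diagonal matrix. Hence a branch is stable exactly when its word has no M. We call these $2^N$ branches the *stable patterns*.

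The rest of $I$ consists of two *fold zones* $|\mu|\le\eta$, each with *inner end* $\mu=\eta$. Put $\sigma=|\mu|+\alpha$. In a zone, a site either satisfies $u_n=q+O(\sigma)$ or lies within $O(\sqrt\eta)$ of $p$. We call the latter sites *critical* and write

$$u_n=p+(x_n-d\alpha)\phi+y_n,\qquad y_n\in X_1.$$

Here $X_1$ is a closed complement of $\phi$, taken to be $X\cap\ker\psi$ if $d\ne0$. The set of critical sites is locally constant. Let $j_n$ be the number of noncritical neighbours of a critical site $n$.

A noncritical site carries the letter of $q$. A critical site carries M if $x_n\le0$, and the stable letter of the fold (L on the left, H on the right) if $x_n\ge0$. If $x_n=0$ it carries both, and we say that it *switches*. At the inner end $x_n=\pm\sqrt\eta+O(\eta)$, so these letters agree with those of the core.

**Lemma 2.** *At a critical site, with the sum taken over its critical neighbours,*

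$$x_n^2=\mu-c\alpha j_n+d\alpha\sum x_m+O(\sigma|x_n|+\sigma^2), \tag{5}$$

$$x_n^2=\mu-c\alpha j_n+O(\sigma^{3/2}). \tag{6}$$

*If all sites are critical and $\beta=\alpha+|\mu|^{1/2}$, then*

$$x_n^2=\mu-d^2\alpha^2+d\alpha(x_{n+1}+x_{n-1})+O(\beta^3). \tag{7}$$

*Proof.* Put $\tilde x_n=x_n-d\alpha$, $h_n=\alpha(\Delta u)_n$ and $\sigma_n=|\mu|+\|h_n\|$. Expand $\Phi(u_n,\omega)=h_n$ about the fold. Since $A$ is bounded below on $X_1$, we have $\|y_n\|\le C(\tilde x_n^2+\sigma_n)$. Applying $\psi$ gives

$$\tilde x_n^2=\mu+\psi(h_n)+O(|\tilde x_n|^3+\sigma_n|\tilde x_n|+\sigma_n^2).$$

Hence $\tilde x_n^2+\|y_n\|\le C\sigma_n\le C'\sigma$, and the cubic error can be absorbed in the next one. Also

$$\psi(h_n)=-c\alpha j_n+d\alpha\Big(\sum\tilde x_m-2\tilde x_n\Big)+O(\alpha\sigma).$$

This proves (5) and (6). If all sites are critical, then $\bar\sigma=\max\sigma_n$ satisfies $\bar\sigma\le|\mu|+C\alpha\bar\sigma^{1/2}$, so $\bar\sigma=O(\beta^2)$. The last error improves to $O(\alpha\bar\sigma)$, and (7) follows. ∎

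The first-order shift of a fold by its neighbours also underlies [8, 9, 12]. Lemma 2 holds for all patterns at once, which yields the following rule.

**Lemma 3 (selection rule).** *Suppose a solution has critical sites, and let $j=\max j_n$.*

*(a) We have $\mu\ge c\alpha j-C\alpha^{3/2}$. In particular $\mu>-\eta$.*

*(b) If site $n$ switches, then $j_n=j$ and $\mu=c\alpha j+O(\alpha^{3/2})$.*

*(c) Let $d>0$ and $j_n=j_{n'}=1$. Suppose the critical neighbour of $n$ carries the stable letter, while the critical neighbour $m$ of $n'$ carries M and has $j_m=0$. Then $n$ does not switch.*

*Proof.* Equation (6) gives $\mu\ge c\alpha j-C\sigma^{3/2}$, which excludes $\mu\le-\alpha$. Then either $\mu\ge2c\alpha$ or $\sigma=O(\alpha)$, and (a) follows. If $x_n=0$, Eq. (6) forces $\sigma=O(\alpha)$ and $\mu=c\alpha j_n+O(\alpha^{3/2})$. With (a), this proves (b).

For (c), suppose $x_n=0$. Equation (5) at $n$ gives $\mu-c\alpha\le C\alpha^2$. Part (b) and Eq. (6) at $m$ give $x_m\le-\sqrt{c\alpha/2}$. Equation (5) at $n'$ then yields

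$$x_{n'}^2-C\alpha|x_{n'}|\le-d\alpha\sqrt{c\alpha/2}+C\alpha^2.$$

The left side is at least $-C^2\alpha^2/4$, which is impossible for small $\alpha$. ∎

Two topological principles turn this rule into global statements.

**Separation.** Call a set of nonconstant words *closed* if a solution carrying one of them carries no word outside the set. The solutions carrying these words then form an open and compact subset of $\Sigma$. This subset contains no homogeneous solution, and by Lemma 3(a) it avoids the ends of $I$. Its components are therefore isolas.

**Continuation.** Consider the solutions in $\Sigma$, over one fold zone, that are invariant under a given reflection of the ring. *A component with critical sites cannot meet the inner end in exactly one point.*

This is the usual degree argument (see [14]). Equation (2) has the form identity plus compact after inverting $\omega^2\partial_\theta^2-1$. By compactness and Lemma 3(a), such a component would have an isolating neighbourhood with one nondegenerate solution at $\mu=\eta$ and none at $\mu=-\eta$. The degrees at the two ends would be $\pm1$ and $0$, contradicting homotopy invariance.

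## 5. Weak coupling regime: global forced responses

The assumptions of Section 4.2 remain in force. Words are read cyclically.

### 5.1 Snaking branches

For $1\le m\le N-1$, let $W_m=\mathrm H^m\mathrm L^{N-m}$ be a plateau. Let $W_m'$ be obtained by changing each L adjacent to the plateau into M.

**Theorem 2.** *Branch $W_m$ is connected to $W_m'$ in the left zone. In the right zone, $W_m'$ is connected to $W_{m+2}$ if $m\le N-3$, and to the homogeneous response otherwise. Thus the snakes*

$$W_1-W_1'-W_3-W_3'-\cdots,\qquad W_2-W_2'-W_4-W_4'-\cdots$$

*belong to the principal component.*

*Proof.* Impose the reflection symmetry of the plateau. In the left zone, only the sites adjacent to the plateau have $j_n\ge1$. By Lemma 3(b) only they can switch, and they are equal by symmetry. The component through $W_m$ can therefore meet the inner end only at $W_m$ and $W_m'$. By the continuation principle it meets both.

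If $m\le N-3$, the only critical sites of $W_m'$ with $j_n\ge1$ in the right zone are its two M sites. The same argument connects it to $W_{m+2}$. If $m\ge N-2$, all sites are critical, and the connection is proved in Appendix A.1. ∎

By Lemma 3, the turns between plateaus occur at $\omega_-+c_-\alpha$ and $\omega_+-c_+\alpha$, up to $O(\alpha^{3/2})$. Applying Theorem 2 to a ring whose size divides $N$ shows that periodically repeated plateaus also belong to the principal component.

### 5.2 Isolas: general analysis

Call a word *trapped* if it contains both a block $\mathrm{LL}a\mathrm{LL}$ with $a\in\{\mathrm M,\mathrm H\}$ and a block $\mathrm{HH}b\mathrm{HH}$ with $b\in\{\mathrm L,\mathrm M\}$. Its *reduction* is obtained by replacing every LML by LHL and every HMH by HLH.

**Theorem 3.** *Every trapped word lies on an isola, and trapped words with different reductions lie on different isolas. Consequently:*

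*(a) at least $\big(1-2(241/243)^{\lfloor N/5\rfloor}\big)3^N$ of the $3^N$ branches lie on isolas;*

*(b) at least $\big(1-2(31/32)^{\lfloor N/5\rfloor}\big)2^N$ stable patterns lie on isolas containing no other stable pattern;*

*(c) as $N\to\infty$ there are at least $(1-o(1))\lambda^N$ isolas, where $\lambda\approx2.769$ is the real root of $\lambda^3-3\lambda^2+\lambda-1=0$.*

Rotated and reflected copies are counted separately. Identifying them divides the counts by at most $2N$.

*Proof.* Let a solution carry a trapped word. In the right zone, the site $a$ has $j=2$. By Lemma 3(b), only sites between two L's can switch, and they change between M and H. Such changes preserve a block of each required type. They also preserve the reduction, since the affected sites reduce to H and have no M neighbour.

The left zone is identical with L and H exchanged. So the trapped words with a given reduction form a closed set, and the separation principle applies.

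For (a) and (b), mark $\lfloor N/5\rfloor$ disjoint groups of five consecutive sites. Each required block accounts for 2 of the 243 fillings of a group, and for 1 of the 32 fillings without M. This gives the bounds. A word without M is its own reduction, so each closed set contains at most one stable pattern.

For (c), count the words that avoid LML and HMH. Classify them as ending in a stable letter, in a single M, or in MM. The numbers of one-letter extensions are given by

$$\begin{pmatrix}2&1&0\\1&0&1\\2&0&1\end{pmatrix},$$

whose Perron root is $\lambda$. Any two allowed words can be joined through two or more M's. The corresponding shift of finite type is therefore mixing, and it has $(1+o(1))\lambda^N$ cyclic words of length $N$.

A proper subshift of an irreducible shift of finite type has strictly smaller entropy [15, Section 4.4]. Hence only $o(\lambda^N)$ of these words lack LLHLL or HHLHH. The others are trapped and equal to their reductions. ∎

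### 5.3 Isolas of small rings and of the six-sector system

**Theorem 4.** *Some stable pattern lies on an isola if and only if $N\ge5$. For every $N\ge5$, one such pattern is $\mathrm H^{N-3}\mathrm{LHL}$.*

*Proof.* For $N\le4$, every stable pattern is constant, a plateau, or the repeated plateau HLHL, so Theorem 2 applies.

For $N\ge5$, consider the eight words $\mathrm H^{N-3}b\,a\,b'$ with $a\in\{\mathrm M,\mathrm H\}$ and $b,b'\in\{\mathrm L,\mathrm M\}$. Place $a$ at site $0$.

- In the left zone, only sites $\pm1$ can switch, because site $0$ is either noncritical or has $j_0=0$.
- In the right zone with $b=b'=\mathrm L$, only site $0$ has $j=2$, so only it can switch.
- In the right zone with exactly one of $b,b'$ equal to L, the candidates are site $0$ and the H beyond that L. Lemma 3(c) excludes the latter.

It remains to treat the right zone with $b=b'=\mathrm M$, where all sites are critical. Put $\Lambda=\mu-d^2\alpha^2$ and restrict to $\Lambda\ge\frac72d^2\alpha^2$. With $s_n=x_n/\sqrt\Lambda$ and $\kappa=d\alpha/\sqrt\Lambda\le\sqrt{2/7}$, Eq. (7) reads

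$$s_n^2=1+\kappa(s_{n+1}+s_{n-1})+O(\sqrt\eta). \tag{8}$$

This is a perturbed area-preserving Hénon recurrence; compare the pairing of sign codes in [16]. At a site of largest modulus, Eq. (8) gives

$$\kappa\max|s_n|\le(2+3\sqrt2)/7+O(\sqrt\eta)<0.9.$$

Every site other than $0$ has an H neighbour, and hence $|s_n|\ge0.3$. Again only site $0$ can switch.

We claim that no such solution has $\kappa=\sqrt{2/7}$. By reflection, assume $|s_1|\le|s_{-1}|$. Since $s_3\ge0$,

$$s_0^2\le1-2\kappa|s_1|+C\sqrt\eta,\qquad s_2^2\ge1-\kappa|s_1|-C\sqrt\eta.$$

Thus $s_2>|s_0|$, and (8) at site $1$ gives $|s_1|\ge1-C\sqrt\eta$. Because $2\kappa>1.06$, the first inequality now gives $s_0^2<0$. This proves the claim.

The solutions carrying the eight words, with the restriction on $\Lambda$ in the last case, therefore form an open and compact subset of $\Sigma$. As in the separation principle, its components are isolas. ∎

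**Theorem 5.** *Let $N=6$ and $F^2\ne2$. Up to rotation and reflection, the stable patterns are distributed as follows.*

| Patterns | Number | $F^2<2$ | $F^2>2$ |
|---|---|---|---|
| Constants, plateaus, repeated plateaus | 40 | principal | principal |
| HHHLHL | 6 | isolas | isolas |
| HHLHLL | 12 | isolas | isolas |
| LLLHLH | 6 | isolas | principal |

*Each of these isolas contains exactly one stable pattern.*

*Proof.* The first two rows follow from Theorems 2 and 4.

For the third row, we show that the words $\mathrm{HH}\,b\,a\,\mathrm L\,b'$ form a closed set, with $a,b,b'$ ranging as before.

- In the left zone, site $b$ has larger $j$ than the fixed L, and larger $j$ than $a$ when $a$ is critical. Only $b$ and $b'$ can switch.
- In the right zone with $b=\mathrm L$, only $a$ has $j=2$.
- In the right zone with $b=\mathrm M$, exactly one site besides $a$ has $j=1$. Its critical neighbour is H, so Lemma 3(c) excludes it.

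For the last row, $F^2<2$ gives $d_->0$. The isola construction of Theorem 4 then applies with the two folds, and the letters L and H, exchanged. The case $F^2>2$ is proved in Appendix A.2.

Each of the eight-word sets contains only one word without M, which gives the final assertion. ∎

The last row agrees qualitatively with the observation in [4] that isolas merge with other branches as the force grows. In the present limit the threshold is $G^2=16\xi^3/3$.

## 6. Conclusions

The uniformly forced Duffing ring has been analysed for an arbitrary number of sectors. In the single-harmonic model, every subset of sectors supports a stable high-amplitude vibration throughout an explicit parameter range.

At light damping and weak coupling, true snaking and isolas coexist in the full equations of motion. The mechanism is that the oscillators with the most neighbours in the opposite state reach their fold first. The edges of a plateau therefore advance until the homogeneous response is reached. One isolated high sector and one isolated low sector, each shielded by two sites on either side, instead confine the whole branch to an isola. Almost every pattern of a large ring contains both. Continuation from the homogeneous response thus misses almost all stable patterns, even if every secondary bifurcation of Eq. (2) is followed.

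The bound $\alpha_0$ has not been evaluated, so Theorems 2–5 are not claimed at the ratio $\alpha/\xi=2$ used in [4]. Theorem 1 covers that ratio but does not determine connectivity. Connectivity at such couplings, and the exact growth rate of the number of isolas, remain open.

## Appendix A: reaching the homogeneous response using ordering

Both arguments below adapt the classical idea that nodal properties are preserved along continua [14].

Assume that all sites are critical and $d\ne0$. Define the closed convex cone

$$\mathcal C=\{x\phi+y:\ y\in X_1,\ \|y\|\le x\}.$$

On $\mathcal C$ we have $\|v\|\le C|\psi(v)|$. Subtracting the equations of two sites $n,m$ produces operators of the form

$$B=\int_0^1D_u\Phi\big(u_m+t(u_n-u_m),\omega\big)\,dt+l\alpha,\qquad0\le l\le4.$$

They satisfy $\|B-A\|\le C\sqrt\eta$.

At the inner end, a site with the stable letter minus an M site equals $2\sqrt\eta\,\phi+O(\eta)$, which lies in $\mathcal C$. If the two sites carry the same letter, then $B$ is invertible, with a bound independent of $\alpha$ and $N$, and

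$$B^{-1}\mathcal C\subset\pm\operatorname{sign}(d)\,\mathcal C. \tag{A.1}$$

The upper sign holds for the stable letter and the lower one for M.

To see this, note that $B=A\pm\sqrt\eta\,D_u^2\Phi[\phi,\cdot]+O(\eta)$. Let $v=x\phi+y$ and $Bv\in\mathcal C$. Then

$$\|Bv\|\le C|\psi((B-A)v)|\le C\sqrt\eta\,\|v\|.$$

Hence $\|Av\|\le C\sqrt\eta\|v\|$ and $\|y\|\le C\sqrt\eta|x|$. It follows that $\psi(Bv)=(\pm2\sqrt\eta+O(\eta))x$, which fixes the sign of $x$.

### A.1 The ends of the snakes

Consider $\mathrm{MH}^{N-1}$ or $\mathrm{MMH}^{N-2}$ in the right zone, where $d>0$. Number one half of the ring $0,\dots,K$, starting at an M site. For symmetric solutions, the differences $v_n=u_n-u_{n-1}$ satisfy

$$B_nv_n=\alpha(v_{n+1}+v_{n-1}),\qquad1\le n\le K, \tag{A.2}$$

with the convention $v_0=v_{K+1}=0$. The reflected end terms have been included in $l\alpha$.

Suppose all $v_n\in\mathcal C$. Applying $\psi$ to (A.2) gives

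$$\alpha(\|v_{n+1}\|+\|v_{n-1}\|)\le C\sqrt\eta\,\|v_n\|.$$

So if one difference vanishes, all do. Otherwise (A.2) gives $\|Av_n\|\le C\sqrt\eta\|v_n\|$, and every $v_n$ is interior to $\mathcal C$. The cone condition is thus both open and closed among nonhomogeneous symmetric solutions.

At the inner end, the given word satisfies this condition. Indeed $v_1\in\mathcal C$, and $(v_2,\dots,v_K)$ is the fixed point of the contraction $v_n\mapsto\alpha B_n^{-1}(v_{n+1}+v_{n-1})$, which preserves the cones by (A.1).

No other nonhomogeneous solution at the inner end satisfies it. Such a solution has increasing $x_n$, so its half-word is $\mathrm M\cdots\mathrm{MH}\cdots\mathrm H$. If sites $0$ and $1$ were both M, then (A.1) would give $v_1\in-\mathcal C$, a contradiction.

If the component of the given word contained no homogeneous solution, it would therefore meet the inner end exactly once. The continuation principle excludes this. ∎

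### A.2 The pattern LLLHLH for $F^2>2$

Centre the pattern at its isolated L and list sites $0,\dots,3$, so that it reads (L,H,L,L). In the right zone, the continuation principle connects it to (L,M,L,L).

Follow the latter into the left zone, where all sites are critical and $d<0$. Each of the pairs

$$(v,v')=(u_0-u_2,\ u_1-u_3),\qquad(v,v')=(u_0-u_3,\ u_1-u_2)$$

satisfies

$$Bv=\gamma\alpha v',\qquad B'v'=\alpha v, \tag{A.3}$$

with $\gamma=1$ and $\gamma=2$ respectively.

If $\psi(v)=0$, then $v\in X_1$, so $\|v\|\le C\alpha\|v'\|$. The second equation gives $\|Av'\|\le C\sqrt\eta\|v'\|$, and hence $\|v'\|\le C|\psi(v')|$. The first gives $\alpha|\psi(v')|\le C\sqrt\eta\|v\|$. Together these force $v=v'=0$. The same argument applies if $\psi(v')=0$.

By (A.1) and (A.3), the word (L,M,L,L) satisfies

$$x_1<x_2<x_0,\qquad x_1<x_3<x_0 \tag{A.4}$$

at the inner end. No other word does. The words (L,M,L,M) and (L,M,M,L) have spatial periods 2 and 3 and give equalities, while (L,M,M,M) has $x_1>x_3$ by (A.1).

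By the continuation principle, one inequality in (A.4) becomes an equality somewhere on the component. One of the two pairs then vanishes, so the solution has spatial period 2 or 3. Its two values satisfy

$$\Phi(u_0,\omega)=2\alpha(u_1-u_0),\qquad\Phi(u_1,\omega)=l'\alpha(u_0-u_1),\qquad l'\in\{1,2\}.$$

If $u_0=u_1$, we are done. Otherwise $B(u_0-u_1)=0$ with $l=2+l'$, so $u_0-u_1=s(\phi+y)$ with $y\in X_1$ and $s,y=O(\sqrt\eta)$. The equations become

$$\Phi(u_1,\omega)=l'\alpha s(\phi+y),\qquad B(\phi+y)=0.$$

At $s=\alpha=0$ this is the standard extended system of the nondegenerate fold, whose derivative in $(u_1,y,\omega)$ is invertible. By the implicit function theorem, for fixed $\alpha$ all its nearby solutions lie on one curve parametrized by $s$. At $s=0$ this curve meets the homogeneous response. ∎
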